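\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\Jt}{J^{(2)}}
\newcommand{\Jf}{J^{(4)}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Involutions on Moduli Spaces via the Jacobian]
{Involutions on Moduli Spaces via the Jacobian: a Short Proof of the
Andersen--Masbaum Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen and Masbaum lifted the action of the $2$-torsion points of a
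Jacobian to the determinant line bundles on the two moduli spaces of
rank $2$ bundles with fixed determinant. They showed that the lifts
multiply according to the Weil pairings of order $4$ and $2$. We
deduce both relations from one computation with the Appell--Humbert
theorem, after pulling back to the Jacobian. Their triple intersection
theorem, formerly a step in the proof, becomes a corollary. We also
correct the order of the factors in the order $4$ relation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and Motivation.}

Let $M$ and $M'$ be the moduli spaces of semi-stable rank $2$ bundles
on a curve, with fixed determinant of degree $0$ and $1$. A
$2$-torsion point $\alpha$ of the Jacobian $J$ acts on both by tensor
product. Andersen and Masbaum \cite{AM} singled out lifts $\rho_a$
(where $2a=\alpha$) and $\rho'_\alpha$ of this action to the
determinant line bundles. Their main theorem gives the multiplication
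table of these lifts. It underlies their refinements of the Verlinde
formula and their comparison with the TQFT of \cite{BHMV}.

The proof in \cite[\S\S5--8]{AM}, which is the only one we know of,
describes the fixed point sets by Prym varieties and finds the triple
intersections of their components on a fourfold cover of the curve.
This settles half of the cases. The others require the Hecke
correspondence, its canonical bundle, and the relative position of six
points on one of its fibers.

We use instead that $\rho_a$ is normalized at a point in the image of
the map $J\to M$, $L\mapsto L\oplus L^{-1}$. Pulled back to $J$, the
normalization says that a lift of the translation $x\mapsto x+2a$
agrees with a lift of the inversion $x\mapsto -x$ over the point
$x=-a$. On the universal cover of $J$ such a lift is given by an
exponential, and it remains to multiply two exponentials. An
elementary modification of $L\oplus L^{-1}$ brings $M'$ under the same
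computation. There is no division into cases according to the value of
the pairing, and no fixed point set has to be studied.

The tools are classical. Restricting the determinant bundle to the
Jacobian is Beauville's method \cite{Be1,Be2}; to our recollection both
of the families used below occur in his work, and we claim no novelty
for them. That points of order $4$ determine elements of the theta
group of $2\Theta$ belongs to Mumford's theory of symmetric theta
structures \cite[\S2]{Mu1}. The comparison of the Weil pairing with
the intersection form is folklore (see \cite{Ho} for a related
algebraic statement), and we prove it because we need its sign. What we
add is the recognition of the lifts of \cite{AM}, in both degrees, as
these classical elements.

Sections \ref{defs} and \ref{results} contain the definitions and
statements. The whole proof of the main theorem is in sections
\ref{jac} and \ref{proof}. Section \ref{cons} derives consequences, and
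section \ref{sign} explains a sign on which we differ from \cite{AM}.

\section{Basic definitions and notation.}\label{defs}

Fix a smooth projective complex curve $\Sigma$ of genus $g\ge2$ and a
point $p\in\Sigma$. We write $L_x$ for the line bundle corresponding to
$x\in J=\mathrm{Pic}_0(\Sigma)$, and $J^{(n)}$ for the $n$-torsion
subgroup. The bundles in $M$ have determinant $\cO$ and those in $M'$
have determinant $\cO(p)$. The ample generators of the two Picard
groups are $\cL$ and $\cL'$.

\head{Determinant bundles.} For a vector bundle $\cF$ on
$\Sigma\times S$ and a vector bundle $A$ on $\Sigma$, put
$$\cD_A(\cF)=\bigl(\det R\,\mathrm{pr}_{S*}(\cF\otimes A)\bigr)^{-1}.$$
This line bundle on $S$ is functorial for isomorphisms, commutes with
base change, and is multiplicative in exact sequences. For a single
bundle $E$, the scalar $t$ acts on the line $\cD_A(E)$ by
$t^{-\chi(E\otimes A)}$.

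Fix a line bundle $\xi$ of degree $g-1$, and let $A=\xi\oplus\xi(-p)$
from now on. By the construction of $\cL$ and $\cL'$ in \cite{DN}, a
family $\cF$ with classifying map $\varphi\colon S\to M$, respectively
$\varphi\colon S\to M'$, satisfies
\begin{equation}\label{DN}
\varphi^*\cL\cong\cD_\xi(\cF),\qquad\text{respectively}\qquad
\varphi^*\cL'=\cD_A(\cF).
\end{equation}
The second identification is compatible with all isomorphisms of
bundles, since a bundle $E$ in $M'$ has only scalar automorphisms and
$\chi(E\otimes A)=0$.

Let $\cP$ be a Poincar\'e bundle on $\Sigma\times J$, trivialized along
$\{p\}\times J$, and let $\cP^-$ be its pull-back under $x\mapsto-x$.
Then $\cD_\xi(\cP)$ is the line bundle of a theta divisor. Its Chern
class $\theta$ is invariant under $x\mapsto-x$.

\head{The lifts.} A {\em lift} of an automorphism of a variety to a
line bundle is an automorphism of the line bundle covering it. Over a
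connected projective variety, two lifts of the same automorphism
differ by a constant. So they are equal if they agree on one fiber.

Each $\alpha\in\Jt$ preserves the ample generators $\cL$ and $\cL'$,
and therefore has lifts to them. A lift acting by $\pm1$ over some
fixed point is an involution. For $\alpha\neq0$, the fixed point set
$|M'|_\alpha$ is non-empty and connected, and $|M|_\alpha$ has two
components \cite{NR}. If $2a=\alpha$, then $|M|^+_a$ denotes the
component containing $[L_a\oplus L_{-a}]$ and $|M|_a^-$ the other one.

\begin{definition}[\cite{AM}]
For $a\in\Jf$, let $\rho_a$ be the lift of $2a$ to $\cL$ which is the
identity over $[L_a\oplus L_{-a}]$. For $0\ne\alpha\in\Jt$, let
$\rho'_\alpha$ be the lift of $\alpha$ to $\cL'$ which is $-1$ over
$|M'|_\alpha$. Let $\rho'_0$ be the identity.
\end{definition}

\head{The Weil pairing.} We keep the convention of \cite{AM}. If
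$D_a$ and $D_b$ are divisors with disjoint supports representing
$a,b\in J^{(n)}$, and $(f)=nD_a$, $(h)=nD_b$, then
$$\lambda_n(a,b)=h(D_a)/f(D_b).$$

\section{Statement of the main results.}\label{results}

\begin{theorem}[{cf.\ \cite[Theorem 2.1]{AM}}]\label{main}
For all $a,b\in\Jf$ and all $\alpha,\beta\in\Jt$,
\begin{align}
\rho_b\circ\rho_a&=\lambda_4(a,b)\,\rho_{a+b},\label{untw}\\
\rho'_\beta\circ\rho'_\alpha&=\lambda_2(\alpha,\beta)\,
\rho'_{\alpha+\beta}.\label{tw}
\end{align}
\end{theorem}

\head{Note.} In \cite{AM} the left side of (\ref{untw}) is written
$\rho_a\rho_b$. That is correct if read as `first $\rho_a$, then
$\rho_b$'. Read as $\rho_a\circ\rho_b$, as it is in the proof given
there, it is off by a sign when $\lambda_4(a,b)=\pm i$; see section
\ref{sign}. The order does not matter in (\ref{tw}) or in the
corollaries.

\begin{corollary}[{\cite[Theorem 2.3]{AM}}]\label{triple}
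Let $a,b\in\Jf$ be such that $\alpha=2a$ and $\beta=2b$ are distinct
and non-zero, with $\lambda_2(\alpha,\beta)=1$. For any signs
$\varepsilon,\mu,\nu$,
$$|M|_a^\varepsilon\cap|M|_b^\mu\cap|M|_{a+b}^\nu\neq\emptyset
\iff\lambda_4(a,b)=\varepsilon\mu\nu.$$
\end{corollary}

For completeness we also recover the traces on the Verlinde spaces.
Here, and only here, we use the computations of Pantev \cite{Pa} and
Beauville \cite{Be3} for levels divisible by $4$. (Oprea \cite{Op}
treats torsion points of odd order in higher rank.)

\begin{corollary}[{\cite[Theorem 2.4]{AM}}]\label{trace}
Let $\alpha=2a\ne0$ and $k\geq1$. On $H^0(M,\cL^k)$, and for even $k$
on $H^0(M',{\cL'}^{k/2})$, one has
$$\Tr\rho_a^{\otimes k}=\frac{1+(-1)^k}2\Bigl(\frac k2+1\Bigr)^{g-1},
\qquad
\Tr{\rho'_\alpha}^{\otimes k/2}=(-1)^{k/2}\Bigl(\frac k2+1\Bigr)^{g-1}.$$
\end{corollary}

\section{Two computations on the Jacobian.}\label{jac}

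Put $V=H^1(\Sigma;\R)$, $\Lambda=H^1(\Sigma;\Z)$ and
$u\cdot v=\int_\Sigma u\wedge v$. A closed complex $1$-form $u$ with
real periods defines the holomorphic structure
$\bar\partial+2\pi i\,u^{0,1}$ on the trivial smooth line bundle. This
identifies $J$ with $V/\Lambda$. Multiplication by $i$ on $V$ is the
Hodge star on harmonic forms, since $(*u)^{0,1}=i\,u^{0,1}$.

By Riemann's theorem \cite[\S\S11.1--11.2]{BL}, the class $\theta$
corresponds to a positive definite hermitian form $H$ on $V$ whose
imaginary part is the intersection form up to sign. We take $H$ to be
linear in the first variable. Since $u\cdot{*u}>0$ for $u\ne0$,
positivity fixes the sign:
\begin{equation}\label{H}
H(u,v)=u\cdot{*v}-i\,u\cdot v.
\end{equation}

\begin{lemma}\label{weil}
If $u,v\in\frac1n\Lambda$ represent $a,b\in J^{(n)}$, then
$$\lambda_n(a,b)=\exp(-2\pi i\,n\,u\cdot v).$$
In particular $\lambda_n$ is non-degenerate, and
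$\lambda_4(a,b)^2=\lambda_2(2a,2b)$.
\end{lemma}

\begin{proof}
The right side is independent of the representatives, so we may choose
them. Enclose the supports of $D_a$ and $D_b$ in the interiors of
disjoint closed discs $\Delta_a$ and $\Delta_b$. As $\deg D_a=0$, the
function $f$ has winding number zero on $\partial\Delta_a$. Hence there
is a smooth $\tilde f\colon\Sigma\to\C^*$ equal to $f$ outside
$\Delta_a$ and near $\partial\Delta_a$.

The orders of $f$ are multiples of $n$, so away from $D_a$ the function
$\tilde f/f$ has an $n$-th root $s$ equal to $1$ outside $\Delta_a$.
Near a point of multiplicity $m$ in $D_a$, with local coordinate $z$,
the function $z^ms$ extends smoothly and does not vanish. Thus $s$ is a
smooth frame of $\cO(D_a)$, and
$\bar\partial s=\frac1n(\bar\partial\tilde f/\tilde f)\,s$. Doing the
same for $h$, we see that we may take
$$u=\frac1{2\pi in}\frac{d\tilde f}{\tilde f},\qquad
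v=\frac1{2\pi in}\frac{d\tilde h}{\tilde h}.$$

Outside the discs both forms are holomorphic, so $u\wedge v=0$ there.
On $\Delta_b$ choose a branch of $\log f$. By Stokes' theorem and the
residue theorem,
$$2\pi in\int_{\Delta_b}u\wedge v
=\frac1{2\pi in}\int_{\partial\Delta_b}\log f\;\frac{dh}h
=\sum_x\mathrm{ord}_x(D_b)\log f(x).$$
The exponential of this is $f(D_b)$. By antisymmetry $\Delta_a$
contributes $h(D_a)^{-1}$, so
$\exp(2\pi in\,u\cdot v)=f(D_b)/h(D_a)$.
\end{proof}

\begin{lemma}\label{key}
Let $N$ be a line bundle on $J$ of class $2m\theta$, where $m\in\Z$.
Let $\iota$ be a lift of $x\mapsto-x$ to $N$ which is the identity over
$0$. For each $a\in\Jf$ there is a unique lift $r_a$ of
$x\mapsto x+2a$ which agrees with $\iota$ on the fiber over $-a$, and
$$r_b\circ r_a=\lambda_4(a,b)^m\,r_{a+b}.$$
\end{lemma}

\begin{proof}
For $w\in V$, define automorphisms of $V\times\C$ by
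$$T_w(x,z)=\bigl(x+w,\ e^{2\pi mH(x+w/2,\,w)}z\bigr),\qquad
I(x,z)=(-x,z).$$
Then $IT_wI=T_{-w}$, and by (\ref{H})
\begin{equation}\label{heis}
T_{w'}\circ T_w=e^{\pi m(H(w,w')-H(w',w))}\,T_{w+w'}
=e^{-2\pi im\,w\cdot w'}\,T_{w+w'}.
\end{equation}
The Appell--Humbert theorem \cite[\S2]{Mu2} says that $N$ is the
quotient of $V\times\C$ by an action $\ell\mapsto\psi(\ell)T_\ell$ of
$\Lambda$, for a unique $\psi\colon\Lambda\to U(1)$. Conjugating by $I$
shows that $(-1)^*N$ corresponds to $\ell\mapsto\psi(-\ell)$. Since
$(-1)^*N\cong N$, we get $\psi(-\ell)=\psi(\ell)$. So $I$ descends to
$N$. It is the identity over $0$, and therefore induces $\iota$.

Let $u\in\frac14\Lambda$ represent $a$. By (\ref{heis}), $T_{2u}$
commutes with $T_\ell$ for $\ell\in\Lambda$, so it descends too. Since
$$T_{2u}(-u,z)=(u,z)=I(-u,z),$$
it induces the required lift $r_a$. Now put $w=2u$ and $w'=2v$ in
(\ref{heis}), where $v$ represents $b$, and apply lemma \ref{weil}.
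\end{proof}

\section{Proof of the relations.}\label{proof}

\head{The untwisted case.} The family $\cP\oplus\cP^-$ defines a
$\Jt$-equivariant morphism
$$j\colon J\to M,\qquad j(x)=[L_x\oplus L_{-x}]=j(-x).$$
By (\ref{DN}), $N=j^*\cL$ has class $2\theta$. Write its points as
pairs $(x,e)$ with $e\in\cL_{j(x)}$, and put $\iota(x,e)=(-x,e)$. By
the definition of $\rho_a$, the map $(x,e)\mapsto(x+2a,\rho_ae)$ agrees
with $\iota$ over $-a$. So it is the lift $r_a$ of lemma \ref{key},
with $m=1$. The two sides of (\ref{untw}) therefore agree over $j(J)$,
and hence everywhere. \qed

\head{The twisted case.} We may assume that $\alpha$, $\beta$ and
$\alpha+\beta$ are non-zero, since otherwise (\ref{tw}) is trivial or
says that $\rho'_\alpha$ is an involution.

Let $\cF\subset\cP(p)\oplus\cP^-(p)$ be the sheaf of pairs of sections
with equal residues along $\{p\}\times J$, computed in the given
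trivializations and a fixed local coordinate at $p$. It is a vector
bundle, with an exact sequence
\begin{equation}\label{seq}
0\to\cP\oplus\cP^-\to\cF\to\cO_{\{p\}\times J}\to0.
\end{equation}
Its members $F_x\subset L_x(p)\oplus L_{-x}(p)$ have determinant
$\cO(p)$. Choosing isomorphisms
$L_{\pm x}\otimes L_\alpha\cong L_{\pm(x+\alpha)}$ which respect the
trivializations at $p$, we get $F_x\otimes L_\alpha\cong F_{x+\alpha}$.
Exchanging the summands gives an involution $\sigma$ of $\cF$ covering
$x\mapsto-x$.

For $x\in J^\circ=J\setminus\Jt$, the bundle $F_x$ is stable. Indeed, a
line subbundle of degree at least $1$ maps to each of $L_{\pm x}(p)$ by
zero or by an isomorphism. As $L_x\not\cong L_{-x}$, it would be one of
the two summands, and neither is contained in $F_x$. So we have a
$\Jt$-equivariant morphism
$$j'\colon J^\circ\to M',\qquad j'(x)=[F_x]=j'(-x).$$

The line bundle $N=\cD_A(\cF)$ is defined on all of $J$. Since $\cP$ is
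trivial along $\{p\}\times J$, we have
$\cD_A(\cP)\cong\cD_\xi(\cP)^2$, so $N$ has class $4\theta$ by
(\ref{seq}). Taking the sum and the difference of the two components
gives $F_0\cong\cO(p)\oplus\cO$, with $\sigma$ acting as
$1\oplus(-1)$. Hence $\sigma$ acts on the fiber $N_0$ by
$(-1)^{\chi(A)}=-1$, and lemma \ref{key} applies with $m=2$ and
$\iota=-\sigma$.

Over $J^\circ$, (\ref{DN}) identifies $N$ with ${j'}^*\cL'$ and
$\sigma$ with $(x,e)\mapsto(-x,e)$. Thus $\iota(x,e)=(-x,-e)$ there.
The map $(x,e)\mapsto(x+\alpha,\rho'_\alpha e)$ and its inverse extend
over the finite set $\Jt$ by Hartogs' theorem, as $g\ge2$. Choose $a$
with $2a=\alpha$. Then $-a\in J^\circ$, and $j'(-a)=j'(a)$ is fixed by
$\alpha$. Since $\rho'_\alpha=-1$ over this point, our map agrees with
$\iota$ over $-a$, so it is $r_a$. The same holds for $\beta=2b$ and
for $\alpha+\beta$. As $\lambda_4(a,b)^2=\lambda_2(\alpha,\beta)$, the
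two sides of (\ref{tw}) agree over $j'(J^\circ)$, and hence everywhere.
Theorem \ref{main} is proved. \qed

\section{Triple intersections and traces.}\label{cons}

For $a,c\in\Jf$, formula (\ref{untw}) gives
\begin{equation}\label{comm}
\rho_c\circ\rho_a\circ\rho_c^{-1}=\lambda_2(2a,2c)\,\rho_a.
\end{equation}

\begin{proof}[Proof of corollary \ref{triple}]
Let $s_a(y)=\pm1$ be the scalar by which $\rho_a$ acts over
$y\in|M|_\alpha$. It is locally constant, and (\ref{comm}) gives
$s_a(\gamma y)=\lambda_2(\alpha,\gamma)s_a(y)$ for $\gamma\in\Jt$. So
$s_a$ takes both values, which means that $s_a=\pm1$ on $|M|_a^\pm$. On
$|M|_\alpha\cap|M|_\beta$, formula (\ref{untw}) reads
$s_as_bs_{a+b}=\lambda_4(a,b)$. This proves `$\Rightarrow$'.

For the converse it suffices to find one point of
$|M|_\alpha\cap|M|_\beta$, because we can then move it by some
$\gamma$ so that $s_a=\varepsilon$ and $s_b=\mu$. View $\alpha$ and
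$\beta$ as characters of $\pi_1(\Sigma)$. They are independent and
orthogonal in $H^1(\Sigma;\Z/2)$, so they extend to a symplectic basis.
Since the mapping class group maps onto $Sp(2g;\Z/2)$, there are
standard generators $A_1,B_1,\dots,A_g,B_g$ among which $\alpha$ is
$-1$ only on $A_1$, and $\beta$ only on $A_2$. Send $A_1,A_2$ to the
quaternions $\mathbf i,\mathbf j\in SU(2)$ and the other generators to
$1$. Twisting this representation by $\alpha$ or by $\beta$ conjugates
it by $\mathbf j$ or by $\mathbf i$. The associated flat unitary bundle
is semi-stable and gives the required point.
\end{proof}

\begin{proof}[Proof of corollary \ref{trace}]
For odd $k$, (\ref{comm}) shows that $\rho_a^{\otimes k}$ is conjugate
to its negative, so its trace vanishes.

For $k=2m$, let $(X,N,\tau)$ be $(M,\cL^2,\rho_a^{\otimes2})$ or
$(M',\cL',-\rho'_\alpha)$. We must show that $\tau^{\otimes m}$ has
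trace $(m+1)^{g-1}$ on $H^0(X,N^m)$. The involution $\tau$ is the
identity over every fixed point. For even $m$, the assertion is
therefore the rank $2$ case of \cite[Propositions 2.1 and 2.2]{Be3}. So
it is enough to show that the trace is a polynomial in $m\geq1$.

Let $q\colon X\to X/\alpha$ be the quotient map. As $\tau$ is trivial
over the fixed points, Kempf's descent lemma \cite[\S2]{DN} gives
$N=q^*\bar N$ equivariantly, for a line bundle $\bar N$. Split
$q_*\cO_X$ into its eigensheaves $\mathcal A_\pm$. We have
$H^i(X,N^m)=0$ for $i>0$ and $m\ge1$, by \cite{KN} for $M$ and by
Kodaira vanishing for the Fano manifold $M'$. Hence the trace is
$\chi(\mathcal A_+\otimes\bar N^m)-\chi(\mathcal A_-\otimes\bar N^m)$,
a polynomial in $m$.
\end{proof}

\section{The order of the factors.}\label{sign}

Nothing above depends on this section. The discrepancy with \cite{AM}
arises in the proof of their lemma 8.6, which asserts that
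$AB=\lambda_4(b,a)C$. In their notation, Weil reciprocity is applied
there to functions $h_1$ and $h_2$ whose divisors share the point
$\phi^\gamma(\tilde p)$, with multiplicity one in each. The tame symbol
at that point contains a factor $-1$, which is omitted. Restoring it
gives $AB=\lambda_4(a,b)C$, and their argument then yields
(\ref{untw}).

\head{Example.} The proof of (\ref{untw}) also works in genus one,
where the result can be checked by hand. On the curve $Y^2=X^3-X$ we
have $M=\mathbb P^1$, $j=X$ and $\cL=\cO(1)$. Put $s=1+\sqrt2$,
$a=(i,1-i)$ and $b=(s,\sqrt2\,s)$. Then $2a=(0,0)$, $2b=(1,0)$ and
$X(a+b)=-s$. The functions
$$f=\frac{(Y+(1+i)X)^2}{X},\qquad h=\frac{(Y-s(X-1))^2}{X-1}$$
have divisors $4[a]-4[0]$ and $4[b]-4[0]$, and the same leading term at
$0$. Translating the second divisor slightly and passing to the limit
gives $\lambda_4(a,b)=h(a)/f(b)=(i-1)/(i+1)=i$. On $\cO(-1)$, the lifts
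$\rho_a$ and $\rho_b$ induce the matrices
$$R_a=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
R_b=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},$$
which fix the vectors $(i,1)$ and $(s,1)$ respectively. The product
$R_bR_a$ multiplies $(-s,1)$ by $-i$. So
$\rho_b\circ\rho_a=i\,\rho_{a+b}$ on $\cO(1)$, in agreement with
(\ref{untw}).

\begin{remark}
Identify $\Jf=\frac14\Lambda/\Lambda$ with $H^1(\Sigma;\Z/4)$ by
multiplication by $4$. Lemma \ref{weil} gives
$\lambda_4(a,b)=(-i)^{a\cdot b}$, so the sign $\varepsilon$ left
undetermined in \cite[\S3]{AM} is $-1$. Formula (\ref{untw}) becomes
$\rho_a\circ\rho_b=i^{\,a\cdot b}\rho_{a+b}$. In the comparison with
\cite{BHMV}, the correction affects only the choice of the root of
unity.
\end{remark}

\end{document}
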